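\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Epin}{\mathrm{Epi}_n}
\newcommand{\Epinp}{\mathrm{Epi}_n^+}
\newcommand{\Epm}{\mathrm{Epi}_n^{\pm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ch}{\mathrm{Ch}(k)}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
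\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{$E_n$-cohomology with arbitrary coefficients as functor cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziegenhagen described the $E_n$-homology and, over self-injective rings, the $E_n$-cohomology of commutative algebras with symmetric coefficients as $\Tor$ and $\Ext$ over a category of trees. We prove such a description for every $E_n$-algebra, every coefficient module and every commutative ground ring, using an explicit refinement of her category. We also show that her category suffices for all $E_n$-algebras when the coefficients are symmetric, and that for each $n\geq 2$ it does not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

Algebras over the chain operad of little $n$-cubes are called $E_n$-algebras. Their homology and cohomology are the derived functors of K\"ahler differentials and of derivations, and take coefficients in modules over the enveloping algebra. For $n=1$ these modules are bimodules up to homotopy. For larger $n$ the algebra acts on them from a whole sphere $S^{n-1}$ of directions, so that even for a commutative algebra the symmetric bimodules form a special class of coefficients.

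Pirashvili and Richter identified $\Gamma$-homology, Hochschild homology and cyclic homology with $\Tor$ groups over combinatorial categories \cite{PR00,PR02}. Livernet and Richter \cite{LR} did the same for the $E_n$-homology of commutative algebras with trivial coefficients, using a category $\Epin$ of trees and Fresse's theorem on iterated bar complexes \cite{Fr11}. Fresse \cite{FrK} extended their result to all $E_n$-algebras, again with trivial coefficients. Building on \cite{FZ}, Ziegenhagen \cite{Zi} enlarged $\Epin$ to a category $\Epinp$ and treated $k$-projective commutative algebras with coefficients in a symmetric bimodule. Her result on cohomology assumes that the ground ring $k$ is self-injective.

For general algebras and coefficients there are formulas due to Fresse \cite{FrN}, Hoang \cite{Ho} and Harpaz and Hoang \cite{HH}. They apply to general operads, and use enriched categories whose morphism objects are built from the operad itself. We show that for $E_n$-algebras an ordinary category is enough. This category $\Epm$ has planar $n$-level trees as objects and has finite morphism sets. It is a subcategory of the opposite of Joyal's category $\Theta_n$. Write $\ell t$ for the set of top level vertices of a tree $t$, and $b$ for the contravariant functor $b(t)=k^{\ell t}$.

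\begin{thm}\label{thm:main}
Let $k$ be any commutative unital ring and $A$ any $E_n$-algebra. Let $U$ be the enveloping algebra of a cellular cofibrant replacement $Q$ of $A$, and let $M$ be a right and $N$ a left $U$-module. There are functors $\mcL(A;M)\colon \Epm\ra\Ch$ and $\mcL^c(A;N)\colon(\Epm)^{\op}\ra\Ch$ with
$$\mcL(A;M)(t)\simeq M\otimes Q^{\otimes \ell t},\qquad \mcL^c(A;N)(t)\simeq\Hom_k(Q^{\otimes\ell t},N),$$
on which morphisms act up to homotopy by the Loday formula \eqref{eq:loday} and its dual, and there are natural isomorphisms
$$H_*^{E_n}(A;M)\cong\Tor_*^{\Epm}(b,\mcL(A;M)),\qquad H^*_{E_n}(A;N)\cong\Ext^*_{\Epm}(b,\mcL^c(A;N)).$$
\end{thm}

We call the coefficients \emph{symmetric} if they are restricted from symmetric bimodules over a commutative differential graded algebra $R$ along a morphism of $E_n$-algebras $A\ra R$.

\begin{thm}\label{thm:sym}
For symmetric coefficients, and arbitrary $k$ and $A$, Theorem \ref{thm:main} also holds with $\Epinp$ in place of $\Epm$. If $A=R$ is cofibrant as a complex, one can use the Loday functors of \cite{Zi}.
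\end{thm}

The last statement contains the main theorem of \cite{Zi}, without the assumption of self-injectivity. It is natural to ask whether $\Epinp$ works for all coefficients. For $n=1$ it does, since $\mathrm{Epi}_1^{\pm}=\mathrm{Epi}_1^+$. For $n\geq2$ it does not, even if the functor is only required to agree with Ziegenhagen's Loday functor $L$ after taking homology.

\begin{thm}\label{thm:no}
Let $n\geq2$ and let $k$ be a field of characteristic $2$. There are an $E_n$-algebra $A$, quasi-isomorphic to a one-dimensional commutative algebra, and a right $U$-module $M$ such that
$$\Tor_*^{\Epinp}(b,F)\not\cong H_*^{E_n}(A;M)$$
for every functor $F\colon\Epinp\ra\Ch$ with $H_*F\cong L(H_*A;H_*M)$.
\end{thm}

We do not decide whether there are such examples in other characteristics.

\textbf{Outline:} Section 2 reviews the category $\Epinp$. Section 3 recalls the description of $E_n$-homology by modules over operads. In section 4 we define $\Epm$, compare it with $\Epinp$ and construct the Loday functors. Theorem \ref{thm:main} is proved in section 5, Theorem \ref{thm:sym} in section 6 and Theorem \ref{thm:no} in section 7.

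\subsection*{Conventions}
Throughout, $1\leq n<\infty$, and $E_n$-algebras and commutative algebras are nonunital. We write $R_+=R\oplus k$ for an algebra $R$ and $X_+=X\sqcup\{+\}$ for a set $X$. The category $\Ch$ of $\mathbb Z$-graded complexes and categories of differential graded modules carry their projective model structures. Normalized singular chains are denoted by $C_*$, and $\Conf(X)$ is the space of injections $X\ra\R^n$. Koszul signs are suppressed.

For an object $t$ of a small category put $P_t=k[\Hom(t,-)]$ and $P^t=k[\Hom(-,t)]$. We denote by $b_\bullet\ra b$ a resolution by sums of functors $P^t$. For functors with values in $\Ch$, the groups $\Tor_*(b,F)$ and $\Ext^*(b,G)$ are the homology of the complexes $b_\bullet\otimes F$ and $\Nat(b_\bullet,G)$. Both constructions are exact and preserve objectwise quasi-isomorphisms. References to \cite{Zi} use the numbering of the arXiv version.

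\section{The category $\Epinp$ encoding symmetric coefficients}

We fix terminology for trees which need not be fully grown, and recall what we need from \cite{Zi}.

\begin{defn}
A \emph{tree} $t$ is a sequence $t_n\ra\dots\ra t_1\ra t_0$ of order-preserving maps between nonempty finite ordinals, where $t_0$ consists of one element, the root. It is \emph{fully grown} if all these maps are surjective. The elements of $t_j$ are the vertices of level $j$, and the fibre over a vertex is its set of children. Only the elements of $\ell t=t_n$ are called \emph{leaves}. We put $d(t)=|t_1|+\dots+|t_n|$. The fully grown tree with $|t_1|=|t_n|=r$ is denoted by $\tau_r$.

Two leaves $x\neq y$ \emph{branch at level $j$} if $j$ is the lowest level at which their ancestors differ. Here a vertex counts as its own ancestor. We write $x<_jy$ if in addition the ancestor of $x$ at level $j$ is the smaller one.

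An \emph{active map} $t\ra s$ is a family of maps $t_j\ra s_j$ which commute with the structure maps, preserve the order on the children of each vertex, and are surjective for $j=n$.
\end{defn}

The category $\Epin$ consists of the fully grown trees and active maps. The following criterion is familiar from Batanin's $n$-ordinals \cite{Ba} and from \cite{AH}.

\begin{lemma}\label{lem:active}
The map $f\colon\ell t\ra\ell s$ underlying an active map satisfies
\begin{equation}\label{eq:star}
f(x)<_jf(y)\quad\Longrightarrow\quad x<_jy,\ \text{ or $x$ and $y$ branch at a level less than $j$.}
\end{equation}
If $t$ is fully grown, every surjection satisfying \eqref{eq:star} underlies a unique active map.
\end{lemma}
\begin{proof}
Suppose that $f(x)<_jf(y)$ and that $x,y$ have the same ancestor at level $j-1$. Their ancestors at level $j$ are children of this vertex with strictly ordered images, so $x<_jy$.

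Conversely, assume \eqref{eq:star}. If $x,y$ have the same ancestor at level $j$, then $f(x),f(y)$ cannot branch at a level $\leq j$. As $t$ is fully grown, $f$ descends to a unique map $t_j\ra s_j$. This map preserves the order on children by \eqref{eq:star}.
\end{proof}

For $\emptyset\neq I\subset\ell t$ let $t^I$ be the fully grown tree formed by the ancestors of the elements of $I$. We state \cite[Definition 4.1]{Zi} in the form obtained in the proof of \cite[Lemma 5.3]{Zi}.

\begin{defn}
The objects of $\Epinp$ are the fully grown trees. A morphism $t\ra s$ is a pointed map $h\colon\ell t_+\ra\ell s_+$ such that $I=h^{-1}(\ell s)$ meets each fibre of $t_n\ra t_{n-1}$ in a possibly empty interval, and $h|_I$ underlies an active map $t^I\ra s$. We say that $h$ \emph{deletes} the leaves outside $I$.
\end{defn}

For a pointed map $f\colon X_+\ra Y_+$ define $f^*\colon k^Y\ra k^X$ on the standard basis by $f^*e_y=\sum_{f(x)=y}e_x$. This is the functor used for $\Gamma$-homology in \cite{PR00}, and it makes $b(t)=k^{\ell t}$ a contravariant functor of $t$. For a commutative algebra $A$ and a symmetric bimodule $M$, the Loday functor of \cite{Zi} is $L(A;M)(t)=M\otimes A^{\otimes\ell t}$. A morphism $h$ multiplies the factors in each fibre of $h$, with $M$ placed at the base point. The contravariant version is $L^c(A;M)(t)=\Hom_k(A^{\otimes\ell t},M)$.

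To a functor $F$ on $\Epinp$ Ziegenhagen associates a complex
$$C^{E_n}(F)=\bigoplus_t\Sigma^{d(t)-n}F(t).$$
Its differential is a sum of maps $\pm F(h)$, to which we add the internal differential if $F$ takes values in $\Ch$. The morphisms $h$ which occur, each once, are those which merge two adjacent children of a vertex and shuffle their children, and those which delete the first or last leaf of a fibre with at least two leaves. The dual construction defines $H^*_{E_n}(G)$ for contravariant $G$. By \cite[Lemma 5.3]{Zi}, for any $k$ the homology of $C^{E_n}(P_t)$ is free of rank $|\ell t|$ and concentrated in degree zero.

\begin{proposition}\label{prop:ring}
For every $k$, the complex of contravariant functors $t\mapsto C^{E_n}(P_t)$ is a projective resolution of $b$. Hence $\Tor^{\Epinp}_*(b,F)\cong H_*(C^{E_n}(F))$ and $\Ext^*_{\Epinp}(b,G)\cong H^*_{E_n}(G)$.
\end{proposition}
\begin{proof}
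In degree $q$ this complex is the finite sum of the $P^s$ with $d(s)=n+q$, and it is exact in positive degrees. The map $P^{\tau_1}\ra b$ given by the generator of $b(\tau_1)$ is onto. It sends the boundary of the generator in degree one to $\pm(e_1-(e_0+e_1)+e_0)=0$. Thus $H_0(C^{E_n}(P_t))\ra b(t)$ is a surjection between free modules of the same finite rank, and so an isomorphism. The remaining statements follow from the Yoneda lemma.
\end{proof}

In particular $b$ agrees with the functor of the same name in \cite{Zi}.

\section{$E_n$-homology with coefficients via modules over operads}

As in \cite{Fr11,FZ}, we work with right modules over an operad; see \cite{Fr09} for background. Let $\mcC$ be the little $n$-cubes operad with $\mcC(\emptyset)=\emptyset$. We use the $\Sigma_*$-cofibrant $E_n$-operad $E=C_*(\mcC)$. For $X\neq\emptyset$, taking centres of cubes is a homotopy equivalence $\mcC(X)\ra\Conf(X)$ \cite[Theorem 4.8]{Ma}.

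By attaching cells one obtains, functorially in an $E$-algebra $A$, a quasi-isomorphism $Q\ra A$ with $Q$ \emph{cellular}. This means that $Q=(E\circ V,\partial)$, where $V$ has a well-ordered homogeneous basis and the differential of each basis element involves only smaller ones.

The right $E$-module $U_E(X)=E(X_+)$ is an associative algebra under $u\cdot v=u\circ_+v$, and $U=U_E\circ_EQ$ is the enveloping algebra of $Q$. The K\"ahler differentials of $Q$ are $\Omega=\Omega_E\circ_EQ$, where $\Omega_E(X)=E(X)\otimes k^X$ and $e_x$ marks the input which is differentiated \cite[Chapter 10]{Fr09}. The left $U$-module $\Omega=(U\otimes V,\partial)$ is cofibrant, and by definition
$$H^{E_n}_*(A;M)=H_*(M\otimes_U\Omega),\qquad H^*_{E_n}(A;N)=H^*(\Hom_U(\Omega,N)).$$
Modules over the enveloping algebra of $A$ are regarded as $U$-modules by restriction.

The actions of $E$ and $U_E$ are conveniently recorded by a topological version of the category of operators of \cite{FrN}.

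\begin{defn}
The category $\Gamma$ has the nonempty finite sets as objects, and
$$\Gamma(X,Y)=\coprod_f\Gamma_f,\qquad\Gamma_f=\prod_{y\in Y_+}\mcC(f^{-1}(y)),$$
where $f$ runs over the pointed surjections $X_+\ra Y_+$. The composite of $(c_y)\in\Gamma_f$ and $(c'_z)\in\Gamma_g$ has component $c'_z(c_y:g(y)=z)$ at $z\neq+$, and component $c_+\circ_+c'_+(c_y:y\in Y,\,g(y)=+)$ at $+$.
\end{defn}

The chains on a contravariant continuous functor on $\Gamma$ form a right $E$-module $T$ with a compatible left action of $U_E$. Consequently $T\circ_EQ$ is a left $U$-module. For example, $\mcC$ is such a functor: $\gamma=(c_y)\in\Gamma_f$ acts by $\gamma^*c=c_+\circ_+c(c_y:y\in Y)$. The structure of $\Omega_E$ is induced by $c\otimes e_y\mapsto\gamma^*c\otimes f^*e_y$.

We call a right $E$-module $T$ \emph{$\Sigma$-free} if each $T(r)$ is a nonnegatively graded complex of free $k[\Sigma_r]$-modules. We need the following standard fact; compare \cite[Chapter 15]{Fr09}.

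\begin{lemma}\label{lem:inv}
If $T$ is $\Sigma$-free, then $T\circ_EQ$ is a cofibrant complex. The functor $-\circ_EQ$ preserves quasi-isomorphisms between $\Sigma$-free modules.
\end{lemma}
\begin{proof}
As a graded module, $T\circ_EQ=\bigoplus_rT(r)\otimes_{\Sigma_r}V^{\otimes r}$ is a sum over the finite multisets of basis elements of $V$. Compare two multisets by the multiplicity of the largest element at which they differ. This is a well-ordering, and $\partial$ strictly lowers it. The quotients of the resulting filtration are shifts of complexes $T(r)\otimes_{k[H]}k_\chi$, where $H\subset\Sigma_r$ is the stabilizer of a monomial and $\chi$ is a sign character. These are bounded below and $k$-free, which proves the first claim. A quasi-isomorphism of $\Sigma$-free modules is an equivariant homotopy equivalence in each arity, so it induces a quasi-isomorphism on each quotient.
\end{proof}

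\section{The category $\Epm$ encoding arbitrary coefficients}

A morphism of $\Epinp$ records which leaves are deleted. For general coefficients we also record the direction in which they leave the tree.

\begin{defn}
The objects of $\Epm$ are all trees. A morphism $h\colon t\ra s$ is specified level by level. The root \emph{survives} and is mapped to the root. For each surviving vertex $v$ of level less than $n$ we are given an order-preserving map
$$h\colon\{\text{children of }v\}\longrightarrow\{-\infty\}\sqcup\{\text{children of }h(v)\}\sqcup\{+\infty\}.$$
The children sent to $\pm\infty$ are \emph{cut}, and the others survive. No data are attached to vertices above a cut vertex. We require every leaf of $s$ to be the image of a surviving leaf. Morphisms are composed by composing these maps, with $\pm\infty$ kept fixed.
\end{defn}

Without the surjectivity requirement these are the morphisms of Joyal's category of disks $\Theta_n^{\op}$ \cite{Jo,Be07}. A morphism $h$ induces a pointed surjection $\ell h\colon\ell t_+\ra\ell s_+$, which deletes the leaves that do not survive. Pruning, $\pi t=t^{\ell t}$ and $\pi h=\ell h$, is a functor $\pi\colon\Epm\ra\Epinp$. We write $b$ also for $\pi^*b$.

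\begin{example}
For $n=2$, the morphism $\tau_3\ra\tau_2$ of $\Epinp$ which deletes the middle leaf has four lifts $\tau_3\ra\tau_2$ to $\Epm$. The middle vertex of level one is merged with either of its neighbours, and the leaf above it is sent to either $-\infty$ or $+\infty$.
\end{example}

The active maps are the morphisms which cut nothing. Call a morphism \emph{inert} if it maps the surviving vertices bijectively to the vertices of the target. Inert morphisms form a subcategory $\mcI$. Every morphism factors uniquely as an inert morphism followed by an active one, through the tree of its surviving vertices. In particular, \eqref{eq:star} holds for the surviving leaves of any morphism.

The morphisms out of $t$ which are not active span a subfunctor of $P_t$. Let $\bar P_t$ be the quotient. Note that $\bar P_{\tau_1}=P_{\tau_1}$.

\begin{lemma}\label{lem:acyclic}
The complex $b_\bullet\otimes_{\Epm}\bar P_t$ is contractible for $t\neq\tau_1$.
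\end{lemma}
\begin{proof}
Let $k_t$ be the functor on $\mcI$ with value $k$ at $t$ and zero elsewhere. For contravariant $G$ we have
$$G\otimes_{\Epm}\bar P_t=\mathrm{coker}\Big(\bigoplus_{t\ra t'}G(t')\ra G(t)\Big)=G|_{\mcI}\otimes_{\mcI}k_t,$$
where the sum runs over the inert morphisms other than the identity. By unique factorization, $P^s|_{\mcI}$ is the sum of the functors $k[\mcI(-,s')]$ over all active maps $s'\ra s$. Hence $b_\bullet|_{\mcI}$ is a projective resolution of $b|_{\mcI}$. An inert morphism to $\tau_1$ amounts to the choice of a leaf, so $b|_{\mcI}=k[\mcI(-,\tau_1)]$ is itself projective. Our complex is therefore homotopy equivalent to $k_t(\tau_1)=0$.
\end{proof}

\begin{remark}\label{rem:Pbar}
Let $t$ be fully grown. Then a morphism out of $t$ is active if and only if it deletes no leaf. By Lemma \ref{lem:active}, $\bar P_t(s)$ has as a basis the surjections $\ell t\ra\ell s$ which satisfy \eqref{eq:star}. A morphism $s\ra s'$ acts by zero if it deletes a leaf, and by composition otherwise.
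\end{remark}

The filtration by the number of surviving leaves, which we use now and again in section 5, is taken from the proof of \cite[Lemma 5.3]{Zi}.

\begin{proposition}\label{prop:compare}
For $F\colon\Epinp\ra\Ch$ and $G\colon(\Epinp)^{\op}\ra\Ch$ there are natural isomorphisms
$$\Tor_*^{\Epm}(b,\pi^*F)\cong\Tor_*^{\Epinp}(b,F),\qquad\Ext^*_{\Epm}(b,\pi^*G)\cong\Ext^*_{\Epinp}(b,G).$$
\end{proposition}
\begin{proof}
The left adjoint $\pi_!$ of $\pi^*$ on contravariant functors sends $P^s$ to $P^{\pi s}$. It suffices to show that $\pi_!b_\bullet\ra b$ is a resolution. We have $(\pi_!b_\bullet)(t)=b_\bullet\otimes_{\Epm}\pi^*P_t$. Filter $\pi^*P_t$ by the number of leaves of $t$ which are not deleted. By Remark \ref{rem:Pbar}, the $p$th quotient is a sum of functors $\bar P_{t^I}$ with $|I|=p$. By Lemma \ref{lem:acyclic} only the first step $\bigoplus_{x\in\ell t}P_{\tau_1}$ contributes to homology. It gives one copy of $k$ in degree zero for each $x$, whose generator maps to $e_x\in b(t)$.
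\end{proof}

We now relate trees to little cubes. An \emph{interval} in $\R$ will be compact and of positive length, and a \emph{box} is a product of $n$ intervals. For intervals, $J\leq J'$ means $\max J\leq\min J'$.

\begin{defn}
A \emph{drawing} $\xi$ of a tree $t$ consists of a box $K=K_1\times\dots\times K_n$, the \emph{window}, and an interval $J_v\subset K_j$ for each vertex $v$ of level $j\geq1$. We require $J_v\leq J_w$ whenever $v<w$ are children of the same vertex.

Let $h\colon t\ra t'$ be a morphism and $\xi'$ a drawing of $t'$. We write $\xi\leq_h\xi'$ if $K'\subset K$ and if each child $v$ of a surviving vertex, with $v$ of level $j$, satisfies
$$J_v\subset J'_{h(v)}\ \text{ if $v$ survives},\qquad J_v\leq K'_j\ \text{ if }h(v)=-\infty,\qquad K'_j\leq J_v\ \text{ if }h(v)=+\infty.$$
For a chain $t^0\ra\dots\ra t^q$ of morphisms, $D(t^0\ra\dots\ra t^q)$ is the space of sequences of drawings $\xi_0\leq\dots\leq\xi_q$ related along these morphisms.
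\end{defn}

We have $\xi\leq_{\id}\xi$, and $\xi\leq_h\xi'\leq_g\xi''$ implies $\xi\leq_{gh}\xi''$.

\begin{lemma}\label{lem:convex}
The space $D(t^0\ra\dots\ra t^q)$ is contractible. So is the subspace on which $\xi_q$ equals a given drawing.
\end{lemma}
\begin{proof}
Both spaces are defined by linear equations and inequalities in the endpoints of the intervals, so they are convex. Every tree has a drawing. It remains to find, for given $h$ and $\xi'$, a drawing $\xi\leq_h\xi'$. Each child of a surviving vertex has to be placed in a prescribed interval or half-line. These occur in the right order because $h$ preserves the order on children, so we can choose small ordered intervals inside them. For the children of the other vertices choose any ordered intervals. Finally take the window large enough.
\end{proof}

A drawing assigns to each leaf $x$ the box $K_x$ which is the product of the intervals of its ancestors. If $x<_jy$, then the $j$th side of $K_x$ precedes the $j$th side of $K_y$. Rescaling the window to the unit cube thus gives a point $c(\xi)\in\mcC(\ell t)$.

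Suppose that $\xi\leq_h\xi'$. The box of a surviving leaf $x$ lies in $K'_{h(x)}$. A deleted leaf has a cut ancestor, so its box misses the interior of $K'$. We obtain a point $\gamma(\xi,\xi')=(c_y)\in\Gamma_{\ell h}$: the configuration $c_+$ consists of $K'$ and the boxes of the deleted leaves inside $K$, and $c_y$ consists of the boxes $K_x$ with $h(x)=y$ inside $K'_y$. By construction
\begin{equation}\label{eq:cocycle}
\gamma(\xi,\xi)=\id,\qquad\gamma(\xi',\xi'')\gamma(\xi,\xi')=\gamma(\xi,\xi''),\qquad\gamma(\xi,\xi')^*c(\xi')=c(\xi).
\end{equation}
A bar construction now removes the dependence on the drawings.

\begin{defn}
For a nonempty finite set $X$ and a tree $t$ let
$$W_q(X,t)=\coprod_{t^0\ra\dots\ra t^q\ra t}D(t^0\ra\dots\ra t^q)\times\Gamma(X,\ell t^0).$$
The face $d_i$ omits $t^i$ and $\xi_i$ and composes morphisms where necessary. In addition, $d_0$ replaces $\gamma\in\Gamma(X,\ell t^0)$ by $\gamma(\xi_0,\xi_1)\gamma$. Let $W(X,t)$ be the total complex of $q\mapsto C_*(W_q(X,t))$ with the alternating sum of the faces.
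\end{defn}

The space $W_q(X,t)$ is covariant in $t\in\Epm$ and contravariant in $X\in\Gamma$. Thus $t\mapsto W(-,t)$ is a functor to right $E$-modules with a left $U_E$-action. A point of $W_q(X,t)$ has a \emph{label}, the composite $f\colon X_+\ra\ell t^0_+\ra\ell t_+$. Faces preserve labels, so $W(X,t)=\bigoplus_fW_f$. By \eqref{eq:cocycle} the maps
$$\varepsilon\colon W_q(X,t)\ra\mcC(X),\qquad(\xi_0,\dots,\xi_q,\gamma)\mapsto\gamma^*c(\xi_0),$$
are invariant under faces and under morphisms in $t$, and they are natural in $X\in\Gamma$. In particular $W(-,t)$ is $\Sigma$-free. We also write $\varepsilon$ for the induced chain map $W(X,t)\ra E(X)$, which vanishes for $q>0$.

\begin{lemma}\label{lem:values}
Let $\xi$ be a drawing of $t$. The map $\Gamma(X,\ell t)\ra W_0(X,t)$, $\gamma\mapsto(\id_t,\xi,\gamma)$, induces a quasi-isomorphism $\iota_\xi\colon C_*(\Gamma(X,\ell t))\ra W(X,t)$. If $\xi\leq_h\xi'$, then $h_*\iota_\xi$ is homotopic to $\iota_{\xi'}\gamma(\xi,\xi')_*$, naturally in $X$.
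\end{lemma}
\begin{proof}
Let $W^\xi_q\subset W_q(X,t)$ be the subspace where $\xi_q\leq\xi$ along $t^q\ra t$. These subspaces are preserved by the faces, and the inclusions are homotopy equivalences by Lemma \ref{lem:convex}. The map $(\xi_0,\gamma)\mapsto\gamma(\xi_0,\xi)\gamma$ augments $W^\xi_\bullet$ over $W^\xi_{-1}=\Gamma(X,\ell t)$. Appending $(t,\xi)$ defines maps $s\colon W^\xi_q\ra W^\xi_{q+1}$ for $q\geq-1$, with $d_{q+1}s=\id$ and $d_is=sd_i$ for $i\leq q$. Hence the augmentation is a chain homotopy equivalence with inverse $\iota_\xi$. The homotopy in the second statement is induced by $\gamma\mapsto(\xi,\xi',\gamma)\in W_1(X,t')$.
\end{proof}

\begin{defn}
Let $\mcB(t)=B(U,U,W(-,t)\circ_EQ)$ be the unnormalized bar resolution of the left $U$-module $W(-,t)\circ_EQ$. The \emph{Loday functors} are
$$\mcL(A;M)(t)=M\otimes_U\mcB(t),\qquad\mcL^c(A;N)(t)=\Hom_U(\mcB(t),N).$$
\end{defn}

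\begin{proposition}\label{prop:loday}
The $U$-module $\mcB(t)$ is cofibrant, and a drawing $\xi$ of $t$ determines a homotopy equivalence of $U$-modules $\mcB(t)\simeq U\otimes Q^{\otimes\ell t}$. If $\xi\leq_h\xi'$ and $\gamma(\xi,\xi')=(c_y)$, then under these equivalences $\mcL(A;M)(h)$ is homotopic to
\begin{equation}\label{eq:loday}
m\otimes\bigotimes_{x\in\ell t}a_x\longmapsto m\cdot c_+\big(a_x:\ell h(x)=+\big)\otimes\bigotimes_{y\in\ell t'}c_y\big(a_x:\ell h(x)=y\big),
\end{equation}
and dually for $\mcL^c(A;N)(h)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:inv}, the quotients of the bar filtration are free $U$-modules on cofibrant complexes, and so is $U\otimes Q^{\otimes\ell t}$. The shuffle map followed by $\iota_\xi$ is a $U_E$-linear quasi-isomorphism of $\Sigma$-free modules
$$U_E\otimes E^{\otimes\ell t}\ra C_*(\Gamma(-,\ell t))\ra W(-,t).$$
It induces a quasi-isomorphism $U\otimes Q^{\otimes\ell t}\ra W(-,t)\circ_EQ$. Its source and $\mcB(t)$ are cofibrant replacements of the same module, hence homotopy equivalent. Formula \eqref{eq:loday} follows from the homotopy in Lemma \ref{lem:values}.
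\end{proof}

\begin{remark}
For $n\geq2$ the spaces $\mcC(X)$ are connected, so $H_*A$ is a graded commutative algebra and $H_*M$ is a module over it. If $k$ is a field, \eqref{eq:loday} shows that $H_*\mcL(A;M)\cong\pi^*L(H_*A;H_*M)$. This is the property required in Theorem \ref{thm:no}.
\end{remark}

\section{$E_n$-cohomology as functor cohomology}

Define a map
$$\alpha\colon b_\bullet\otimes_{\Epm}W(X,-)\ra b\otimes_{\Epm}W(X,-)\ra\Omega_E(X)$$
by sending $e_y\otimes w$ with $w\in W_f$ to $\varepsilon(w)\otimes f^*e_y$. A morphism $h$ of trees leaves $\varepsilon(w)$ unchanged and replaces $f$ by $\ell h\circ f$, so $\alpha$ is well defined. It is compatible with the actions of $E$ and $U_E$ since $\varepsilon$ is natural in $X\in\Gamma$. Our aim is to prove that $\alpha$ is a quasi-isomorphism. To do so we compare $W_f$ with open subsets of configuration spaces, which are a variant of Berger's cells \cite{Be97}.

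\begin{defn}
For a surjection $f\colon I\ra\ell t$, let $Z_f\subset\Conf(I)$ be the open set of those configurations $(z_x)$ for which
$$f(x)<_jf(y)\quad\Longrightarrow\quad z_{x,j}<z_{y,j},\ \text{ or }z_{x,i}\neq z_{y,i}\text{ for some }i<j.$$
For a pointed surjection $f\colon X_+\ra\ell t_+$ we apply this to the restriction of $f$ to $I=f^{-1}(\ell t)$.
\end{defn}

By \eqref{eq:star}, for each morphism $h$ out of $t$, forgetting the points deleted by $h$ maps $Z_f$ to $Z_{\ell h\circ f}$.

\begin{lemma}\label{lem:Z}
The inclusion $Z_f\subset\Pi=\prod_{y\in\ell t}\Conf(f^{-1}(y))$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $p_j(x)\in\mathbb N$ be the position in $t_j$ of the ancestor of $f(x)$. For $\lambda\in[0,\infty)^n$, translating each $z_x$ by $(\lambda_1p_1(x),\dots,\lambda_np_n(x))$ is a self-map of $\Pi$. It moves a given compact subset of $\Pi$ into $Z_f$ once all $\lambda_j$ are large. Pass from $0$ to such a $\lambda$ by raising first $\lambda_n$, then $\lambda_{n-1}$, and so on.

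A point of the compact set which starts in $Z_f$ stays in $Z_f$. Indeed, let $f(x)<_jf(y)$. While $\lambda_i$ with $i>j$ is raised, the condition on $x,y$ is unaffected. While $\lambda_j$ is raised, the earlier coordinates are fixed and $z_{y,j}-z_{x,j}$ increases. From then on this difference is positive. So all relative homotopy groups of $(\Pi,Z_f)$ vanish.
\end{proof}

\begin{lemma}\label{lem:centres}
Let $f\colon X_+\ra\ell t_+$ be a pointed surjection, $I=f^{-1}(\ell t)$, $x_0\in I$ and $Z'=\Conf((X\setminus I)\cup\{x_0\})$. Taking the centres of the cubes of $\varepsilon(w)$ defines a quasi-isomorphism
$$W_f\ra C_*(Z_f\times Z').$$
\end{lemma}
\begin{proof}
Let $w=(\xi_0,\dots,\xi_q,\gamma)$ with $\gamma\in\Gamma_{f_0}$. If $f_0(x)\neq+$, the $x$th cube of $\varepsilon(w)$ lies in the rescaled box of the leaf $f_0(x)$. So these centres form a point of $Z_{f_0}$, and those indexed by $I$ form a point of $Z_f$. Thus the map is defined.

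By Lemmas \ref{lem:values} and \ref{lem:Z}, it suffices to show that the composite $\Gamma_f\ra\Pi\times Z'$ given by a drawing of $t$ is a homotopy equivalence. Its component at $y\in\ell t$ takes the centres of $c_y$ and applies an affine map with positive diagonal linear part. Its component in $Z'$ takes the centres of $c_+$, except that it chooses another interior point of the cube indexed by $+$. Linear homotopies deform this composite into the product of the centre maps.
\end{proof}

\begin{proposition}\label{prop:key}
The map $\alpha$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Fix $X$. The summands $W_f$ with $|f^{-1}(\ell t)|\leq p$ form a subfunctor of $W(X,-)$. This gives a finite filtration with quotients $\bigoplus_{|I|=p}W^I$. Here $W^I(t)$ is the sum of the $W_f$ with $f^{-1}(\ell t)=I$, and morphisms which delete a leaf act by zero.

Let $I=\{x\}$. Then $W^I(t)$ has one summand if $t$ has one leaf, and is zero otherwise. Moreover $Z_f=\R^n$ and $Z'=\Conf(X)$. By Lemma \ref{lem:centres}, $\varepsilon$ is a quasi-isomorphism $W^{\{x\}}\ra P_{\tau_1}\otimes E(X)$. As $b_\bullet\otimes P_{\tau_1}=b_\bullet(\tau_1)$ is a free resolution of $k$, the map $\alpha$ restricts to a quasi-isomorphism
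$$\bigoplus_{x\in X}b_\bullet\otimes_{\Epm}W^{\{x\}}\ra\bigoplus_{x\in X}E(X)\otimes e_x=\Omega_E(X).$$

It remains to show that $b_\bullet\otimes W^I$ is acyclic for $|I|\geq2$. Fix $x_0\in I$. By Lemma \ref{lem:centres} we may replace $W^I$ by the functor
$$G(t)=\bigoplus_{f\colon I\twoheadrightarrow\ell t}C_*(Z_f\times Z'),$$
on which a morphism $h$ acts by zero if it deletes a leaf, and by the inclusions $Z_f\subset Z_{\ell h\circ f}$ otherwise.

We filter $G$ using the Fox--Neuwirth cells \cite{FN}; see \cite{AH,Ce} for their relation to $\Theta_n$. A configuration $z\in\Conf(I)$ determines a fully grown tree with leaves labelled by $I$. Its vertices of level $j$ are the distinct tuples $(z_{x,1},\dots,z_{x,j})$, ordered lexicographically. The \emph{cell} of a labelled tree $s$ is the set of configurations with tree $s$. Its closure adds only cells of trees with fewer vertices. List the labelled trees as $s^1,s^2,\dots$ with $d(s^r)$ weakly decreasing. Then the union $O_r$ of the first $r$ cells is open.

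The sets $O_r$ define a finite filtration of $G$ with quotients
$$G_r(t)=\bigoplus_fC_*\big((Z_f\cap O_r)\times Z',\,(Z_f\cap O_{r-1})\times Z'\big).$$
By its definition, $Z_f$ is the union of the cells of those $s$ for which $f\colon\ell s\ra\ell t$ satisfies \eqref{eq:star}. If this fails for $s^r$, the summand of $G_r(t)$ at $f$ is zero. If it holds, the open sets $Z_f\cap O_r$ and $O_{r-1}$ cover $O_r$. By excision the summand then maps quasi-isomorphically to $C_*(O_r\times Z',O_{r-1}\times Z')$. In view of Remark \ref{rem:Pbar} we obtain a quasi-isomorphism of functors
$$G_r\ra\bar P_{s^r}\otimes C_*(O_r\times Z',O_{r-1}\times Z').$$
Since $s^r$ has at least two leaves, Lemma \ref{lem:acyclic} shows that $b_\bullet\otimes G_r$ is acyclic. Hence so is $b_\bullet\otimes G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The description of the Loday functors is Proposition \ref{prop:loday}. The source and target of $\alpha$ are $\Sigma$-free. By Proposition \ref{prop:key} and Lemma \ref{lem:inv} we get quasi-isomorphisms of $U$-modules
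$$b_\bullet\otimes_{\Epm}\mcB\ra(b_\bullet\otimes_{\Epm}W)\circ_EQ\ra\Omega_E\circ_EQ=\Omega.$$
The filtration of the source by the degree in $b_\bullet$ splits as graded $U$-modules, and its quotients are sums of shifts of modules $\mcB(t)$. So the source is cofibrant. As $\Omega$ is cofibrant too, the composite is a homotopy equivalence of $U$-modules. Applying $M\otimes_U-$ and $\Hom_U(-,N)$ yields homotopy equivalences
$$b_\bullet\otimes_{\Epm}\mcL(A;M)\ra M\otimes_U\Omega,\qquad\Hom_U(\Omega,N)\ra\Nat_{\Epm}(b_\bullet,\mcL^c(A;N)).$$
These maps are natural in $Q$, $M$ and $N$.
\end{proof}

\section{Symmetric coefficients for arbitrary $E_n$-algebras}

Let $R$ be a commutative differential graded algebra, on which $E$ acts through the augmentations $E(X)\ra k$. Let $A\ra R$ be a morphism of $E$-algebras, and let $\rho\colon Q\ra R$ be the composite. It induces an algebra map $U\ra R_+$. In this section $M$ and $N$ are $R_+$-modules. Examples are trivial coefficients, where $R=0$, and modules over $R=H_0(A)$ when $n\geq2$ and $A$ is nonnegatively graded.

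\begin{defn}
Let $t$ be fully grown and $f\colon I\ra\ell t$ a surjection. Consider the space of families $(K_x)_{x\in I}$ of boxes such that every choice of interior points $z_x\in K_x$ lies in $Z_f$. Let $S_f$ be its quotient by the group of affine maps of $\R^n$ with positive diagonal linear part. Inserting little cubes into the boxes makes $S(I,t)=\bigoplus_fC_*(S_f)$ a $\Sigma$-free right $E$-module. Put
$$\mcB^+(t)=R_+\otimes\big(S(-,t)\circ_EQ\big).$$
A morphism $h$ of $\Epinp$ acts as follows. It forgets the boxes with $hf(x)=+$, which gives a map $S_f\ra S_{hf}$, and multiplies the factor $R_+$ by the images under $\rho$ of the corresponding factors of $Q$.
\end{defn}

Operations inserted into a forgotten box contribute only through their augmentation, and this is also how they act on $R$. Hence the action is well defined, and $\mcB^+$ is a functor from $\Epinp$ to $R_+$-modules.

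\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $t$ be any tree. Define $\varphi\colon W(-,t)\circ_EQ\ra\mcB^+(\pi t)$ by
$$w\otimes(a_x)_{x\in X}\longmapsto\prod_{x\notin I}\rho(a_x)\otimes\big(\varepsilon(w)|_I\otimes(a_x)_{x\in I}\big)$$
for $w\in W_f$ and $I=f^{-1}(\ell t)$. The cubes $\varepsilon(w)|_I$ lie in $S_f$ by the argument at the start of the proof of Lemma \ref{lem:centres}. The map $\varphi$ is natural in $t\in\Epm$. It is $U$-linear, because inserting a configuration into the cube indexed by $+$ does not change its class in $S_f$.

Let $\xi$ be a drawing of $t$. The composite of $\varphi$ with the map $U\otimes Q^{\otimes\ell t}\ra W(-,t)\circ_EQ$ of Proposition \ref{prop:loday} is the tensor product of $U\ra R_+$ with the map $\kappa\colon Q^{\otimes\ell t}\ra S(-,\pi t)\circ_EQ$ induced by
\begin{equation}\label{eq:insert}
\prod_{y\in\ell t}\mcC(f^{-1}(y))\ra S_f,\qquad(c_y)\mapsto c(\xi)(c_y:y\in\ell t).
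\end{equation}
The space of families of boxes defining $S_f$ is the product of $S_f$ with a contractible group, as one sees by normalizing one box. Taking centres is a weak equivalence from this space to $Z_f$: boxes can always be shrunk, and over a compact subset of the open set $Z_f$ all sufficiently small boxes are allowed. By Lemma \ref{lem:Z}, \eqref{eq:insert} is a weak equivalence. By Lemma \ref{lem:inv}, $\kappa$ is a quasi-isomorphism of cofibrant complexes and hence a homotopy equivalence.

It follows that $\varphi$ induces objectwise homotopy equivalences
$$\mcL(A;M)\ra\pi^*(M\otimes_{R_+}\mcB^+),\qquad\pi^*\Hom_{R_+}(\mcB^+,N)\ra\mcL^c(A;N).$$
Theorem \ref{thm:main} and Proposition \ref{prop:compare} now give the first statement, with the functors $M\otimes_{R_+}\mcB^+$ and $\Hom_{R_+}(\mcB^+,N)$.

Let $A=R$. Collapsing $S_f$ to a point and multiplying along the fibres of $f$ is a natural map $\mcB^+(t)\ra A_+\otimes A^{\otimes\ell t}$. Its composite with $A_+\otimes\kappa$ is $A_+\otimes\rho^{\otimes\ell t}$. This is a homotopy equivalence of $A_+$-modules if $A$ is cofibrant as a complex. So in this case our functors are quasi-isomorphic to $L(A;M)$ and $L^c(A;N)$.
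\end{proof}

\section{The category $\Epinp$ does not encode arbitrary coefficients}

In this section $n\geq2$ and $k$ is a field of characteristic $2$. We first construct the example and compute its $E_n$-homology in one degree. We then show that no admissible functor on $\Epinp$ gives the same answer.

Put $\nu=2n+1$. We build a cellular algebra $Q=(E\circ V,\partial)$ with an additional grading by \emph{weight}, written as a subscript. Let $V_1$ be spanned by an element $a$ of degree $\nu$. Given the algebra $Q^{<w}$ generated by $V_1,\dots,V_{w-1}$, let $V_w=\Sigma H_*(Q^{<w}_w)$, attached along representing cycles. Then $Q_w$ is acyclic for $w\geq2$, so $Q$ is a replacement of the commutative algebra $ka$ with $a^2=0$. We take $A=Q$.

The \emph{reduced degree} of an element of weight $w$ is its degree minus $w\nu$. It is never negative. Since $\mcC(2)/\Sigma_2\simeq\R P^{n-1}$, the module $V_2$ lies in reduced degrees $1,\dots,n$. We have $H_*(U_0)=k$. The homology of $U_1=E(2)\otimes a$ has a basis consisting of a class $a$ of reduced degree $0$ and a class $\beta$ of reduced degree $n-1$.

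Let $M$ be the quotient of $U$ by everything of weight at least $3$ and by the subcomplex of $U_2$ formed by the cycles of reduced degree $n$ and all elements of higher degree. This is a right $U$-module. Its homology is that of $U$ in weights at most $2$ and reduced degrees at most $n-1$, and is zero otherwise.

\begin{lemma}\label{lem:example}
We have $\beta a\neq0$ in $H_*(M)$, and $H^{E_n}_{3\nu+2n}(A;M)=0$.
\end{lemma}
\begin{proof}
We use reduced degrees. The complex $U_2$ contains $C_*(\mcC(\{+,x,y\})/\Sigma_2)$, with quotient $E(2)\otimes V_2$. Every class of this subcomplex which vanishes in $H_*(U_2)$ is in the image of the composition map
$$\mcC(2)\times\big(\mcC(\{x,y\})/\Sigma_2\big)\ra\mcC(\{+,x,y\})/\Sigma_2.$$
Let $\omega_x,\omega_y\in H^{n-1}(\mcC(\{+,x,y\}))$ be pulled back from $S^{n-1}$ by the directions from $+$ to $x$ and to $y$. Let $\omega$ be the transfer of $\omega_x$ to the quotient. On $\mcC(2)\times\mcC(\{x,y\})$ the class $\omega_x$ comes from the first factor. So $\omega$ pulls back under the composition map to twice a class, which is zero. The product $\beta a$ is represented by letting $x$ run over a sphere around a cube which contains $+$ and $y$ in fixed positions. On this cycle $\omega$ takes the value of $\omega_x+\omega_y$, which is $1+0$. Hence $\beta a\neq0$.

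In $M\otimes_U\Omega=(M\otimes V,\partial)$ the weights at most $2$ have homology in degrees at most $2\nu+n$, and the weights at least $4$ lie in degrees at least $4\nu>3\nu+2n$. Weight $3$ has an increasing filtration with successive quotients $M_2\otimes V_1$, $M_1\otimes V_2$ and $M_0\otimes V_3$. The first two have no homology in reduced degree $2n$. It therefore suffices to show that the connecting map
$$H_{2n}(M_0\otimes V_3)=H_{2n-1}(Q_3^{<3})\ra H_{2n-1}(M_1\otimes V_2)$$
is injective. This map is given by the universal derivation. It is thus induced by the projection in the exact sequence
$$0\ra C_*(\mcC(3)/\Sigma_3)\ra Q^{<3}_3\ra E(2)\otimes V_1\otimes V_2\ra0.$$
The $3n$-manifold $\Conf(3)/\Sigma_3$ is a union of Fox--Neuwirth cells of dimensions at least $n+2$. By Poincar\'e duality $H_{2n-1}(\mcC(3)/\Sigma_3)=0$, which proves injectivity.
\end{proof}

\begin{lemma}\label{lem:obstruction}
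Let $F\colon\Epinp\ra\Ch$ have the following properties.
\begin{enumerate}
\item On trees with more than three leaves $H_*F$ vanishes. On trees with three leaves it is the constant functor $k$ in degree $0$.
\item On trees with two leaves $H_*F$ is a constant functor. On trees with at most two leaves it vanishes in degrees above $n-1$.
\item Both morphisms $\tau_2\ra\tau_1$ which delete a leaf are injective on $H_{n-1}F$.
\end{enumerate}
Then $H_{2n}(C^{E_n}(F))\neq0$.
\end{lemma}
\begin{proof}
Let $F_{\leq2}$ be the subfunctor which equals $F$ on trees with at most two leaves and is zero elsewhere. The quotient $F/F_{\leq2}$ is quasi-isomorphic to its homology. Among trees with three leaves, $\tau_3$ has the largest degree, $d(\tau_3)-n=2n$. Each merging of two adjacent vertices of $\tau_3$ comes with two shuffles, which have the same target and cancel. So $H_{2n}(C^{E_n}(F/F_{\leq2}))=k$, and it suffices to show that the connecting map to $H_{2n-1}(C^{E_n}(F_{\leq2}))$ vanishes.

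Every tree $t\neq\tau_2$ with at most two leaves has $d(t)-n\leq n-1$. By (2), the projection
\begin{equation}\label{eq:proj}
H_{2n-1}(C^{E_n}(F_{\leq2}))\ra H_{n-1}F(\tau_2)
\end{equation}
is therefore injective.

Let $\mcG\subset\Epinp$ be the full subcategory of trees with three leaves, and let $Y(s)$ be the chain complex of the nerve of $\mcG\downarrow s$. Then $Y|_{\mcG}$ is the bar resolution of the constant functor $k$, and $Y$ is its left Kan extension. By (1) there is a quasi-isomorphism $Y|_{\mcG}\ra F|_{\mcG}$. Its adjoint $\psi\colon Y\ra F$ induces a quasi-isomorphism $Y/Y_{\leq2}\ra F/F_{\leq2}$. By naturality of the connecting map and by \eqref{eq:proj}, it is enough to prove the following: if $z\in H_{n-1}Y(\tau_2)$ is the class of the component at $\tau_2$ of a cycle of $C^{E_n}(Y_{\leq2})$, then $\psi(z)=0$.

Let $y_0<y_1$ be the leaves of $\tau_2$. A morphism from a tree with three leaves to $\tau_2$ either deletes a leaf, or sends two leaves to $y_0$, or sends two leaves to $y_1$. This splits $\mcG\downarrow\tau_2$ into three parts, and we write $z=z_++z_0+z_1$ accordingly.

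Let $\tau'$ be the fully grown tree with two leaves which branch at level $2$, and let $\sigma,\sigma'\colon\tau_2\ra\tau'$ be the two shuffles. The cycle condition at $\tau'$ gives $\sigma_*z=\sigma'_*z$. The category $\mcG\downarrow\tau'$ splits in the same way, and $\sigma(y_0)=\sigma'(y_1)$. So $\sigma_*z_0=\sigma'_*z_1$. By (2) we get $\psi(z_0)=\psi(z_1)$, that is, $\psi(z_0+z_1)=0$.

The class $z_+$ lies in the homology of the poset $\mcK$ of fully grown trees with leaves labelled $x,y_0,y_1$ such that $y_0<_1y_1$. Here the interval condition on morphisms is automatic, because $n\geq2$. This poset is the union of $\mcK_0=\{x<_1y_1\}$ and $\mcK_1=\{y_0<_1x\}$. By \eqref{eq:star}, each $\mcK_i$ contains the source of any morphism of $\mcK$ whose target it contains. Their intersection is the single tree with $y_0<_1x<_1y_1$. Hence the nerve of $\mcK$ is the wedge of the nerves of $\mcK_0$ and $\mcK_1$.

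Removing the branch of $y_1$ identifies $\mcK_0$ with the poset of fully grown trees with two leaves labelled $x,y_0$. This poset has two elements for each branching level $1,\dots,n$, and by Lemma \ref{lem:active} it is ordered by that level. Its nerve is $S^{n-1}$, and exchanging $x$ and $y_0$ is the antipodal map. Let $g\colon\tau_2\ra\tau_1$ delete $y_0$. The functor $g_*\colon\mcK_0\ra\mcG\downarrow\tau_1$ is invariant under this exchange, since both $x$ and $y_0$ are now deleted. On nerves it factors through the double cover $S^{n-1}\ra\R P^{n-1}$, which is zero on $H_{n-1}(-;k)$. Thus $F(g)\psi=\psi g_*$ vanishes on $H_{n-1}(\mcK_0)$, and by (3) so does $\psi$. The same argument, deleting $y_1$, applies to $\mcK_1$. Hence $\psi(z_+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take $A$ and $M$ as above, and let $H_*F\cong L(H_*A;H_*M)$. The part of $H_*F(t)=H_*M\otimes a^{\otimes\ell t}$ of total weight $w$ lies in degrees $w\nu,\dots,w\nu+n-1$, and vanishes if $t$ has more than $w$ leaves. Let $F'$ be the canonical truncation of $F$ which retains the homology in degrees $3\nu,\dots,4\nu-1$. The discarded lower part contributes to the homology of $C^{E_n}$ only in degrees at most $2\nu+2n-1$, and the discarded upper part only in degrees at least $4\nu$. By Proposition \ref{prop:ring},
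$$\Tor^{\Epinp}_{3\nu+2n}(b,F)\cong H_{2n}\big(C^{E_n}(\Sigma^{-3\nu}F')\big).$$
On trees with $r=1,2,3$ leaves the homology of $\Sigma^{-3\nu}F'$ is $H_*(M_{3-r})$, graded by reduced degree, and on all other trees it is zero. Morphisms which are bijective on leaves act as the identity, and deleting one of two leaves sends $\beta$ to $\beta a\neq0$. So Lemma \ref{lem:obstruction} applies, and this $\Tor$ group is nonzero. But $H^{E_n}_{3\nu+2n}(A;M)=0$ by Lemma \ref{lem:example}.
\end{proof}

\begin{thebibliography}{PR00}

\bibitem[AH]{AH} D.~Ayala, R.~Hepworth, \emph{Configuration spaces and $\Theta_n$}, Proc. Amer. Math. Soc. 142 (2014), 2243--2254.

\bibitem[Ba]{Ba} M.~Batanin, \emph{Symmetrisation of $n$-operads and compactification of real configuration spaces}, Adv. Math. 211 (2007), 684--725.

\bibitem[Be97]{Be97} C.~Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

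\bibitem[Be07]{Be07} C.~Berger, \emph{Iterated wreath product of the simplex category and iterated loop spaces}, Adv. Math. 213 (2007), 230--270.

\bibitem[Ce]{Ce} A.~Cepek, \emph{Higher-categorical combinatorics of configuration spaces of Euclidean space}, arXiv:1910.11980.

\bibitem[FN]{FN} R.~Fox, L.~Neuwirth, \emph{The braid groups}, Math. Scand. 10 (1962), 119--126.

\bibitem[Fr09]{Fr09} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[Fr11]{Fr11} B.~Fresse, \emph{Iterated bar complexes of $E$-infinity algebras and homology theories}, Algebr. Geom. Topol. 11 (2011), 747--838.

\bibitem[FrK]{FrK} B.~Fresse, \emph{La cat\'egorie des arbres \'elagu\'es de Batanin est de Koszul}, arXiv:0909.5447.

\bibitem[FrN]{FrN} B.~Fresse, \emph{Functor homology and operadic homology}, notes available from the author's web page.

\bibitem[FZ]{FZ} B.~Fresse, S.~Ziegenhagen, \emph{Iterated bar complexes and $E_n$-homology with coefficients}, arXiv:1412.6032.

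\bibitem[HH]{HH} Y.~Harpaz, T.~Hoang, \emph{Deformation theory and cotangent complex of dg operads}, arXiv:2602.07353.

\bibitem[Ho]{Ho} T.~Hoang, \emph{Hochschild and cotangent complexes of operadic algebras}, arXiv:2312.16504.

\bibitem[Jo]{Jo} A.~Joyal, \emph{Disks, duality and $\Theta$-categories}, preprint, 1997.

\bibitem[LR]{LR} M.~Livernet, B.~Richter, \emph{An interpretation of $E_n$-homology as functor homology}, Math. Z. 269 (2011), 193--219.

\bibitem[Ma]{Ma} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[PR00]{PR00} T.~Pirashvili, B.~Richter, \emph{Robinson--Whitehouse complex and stable homotopy}, Topology 39 (2000), 525--530.

\bibitem[PR02]{PR02} T.~Pirashvili, B.~Richter, \emph{Hochschild and cyclic homology via functor homology}, $K$-Theory 25 (2002), 39--49.

\bibitem[Zi]{Zi} S.~Ziegenhagen, \emph{$E_n$-cohomology with coefficients as functor cohomology}, Algebr. Geom. Topol. 16 (2016), 2981--3004; arXiv:1412.6031.

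\end{thebibliography}

\end{document}
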